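\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\down}{{\downarrow}}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\pp}{\mathfrak p}

\title{On wide Aronszajn trees and pseudo-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\v zamonja and Shelah that
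$MA(\omega_1)$ rules out a wide Aronszajn tree universal for weak embeddings.
We show in ZFC that every special tree of height $\omega_1$ and size less than
$\pp$ lies strictly below a coherent Aronszajn tree. The proof consists of
taking one pseudo-intersection and pressing down once. Martin's Axiom serves
only to make the tree special and to give $\pp>\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\TT$ be the class of \emph{wide Aronszajn trees}, that is, trees of height
$\omega_1$ and cardinality $\aleph_1$ all of whose branches are countable. Its
members with countable levels form the class $\mathcal A$ of Aronszajn trees.
Trees will be compared in the following way.

\begin{definition}
A \emph{weak embedding} of a tree $S$ into a tree $T$ is a map $f:S\to T$ such
that $f(x)<_T f(y)$ whenever $x<_S y$. We write $S\le T$ if there is such a
map, and $S<T$ if $S\le T$ and $T\not\le S$. A member of a class of trees is
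\emph{universal} if every member weakly embeds into it.
\end{definition}

Answering a question which goes back to Mekler and V\"a\"an\"anen \cite{MV},
D\v zamonja and Shelah \cite{DS} proved from $MA(\omega_1)$ that $(\TT,\le)$
has no universal element. They also showed, from the same axiom, that
$\mathcal A$ is cofinal in $\TT$ and that no member of $\TT$ is above all of
$\mathcal A$.

We obtain all three statements from one construction. Colour the nodes of $T$
by natural numbers so that each branch sees each colour finitely often, and any
two branches of the same length see the same colour on all but finitely many
levels. The sequences of colours then form an Aronszajn tree $S$ with
$T\le S$, and Theorem \ref{strict} shows that $S\not\le T$. The new point is
Theorem \ref{exists}: if $T$ is special and $|T|<\pp$, such a colouring can be
read off a pseudo-intersection. The two results combine in Theorem \ref{main}.

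\section{Some background on $(\TT,\le)$ and on Martin's Axiom}

Under $CH$ there is no universal element in $\TT$, by Kurepa's theorem
\cite{Ku} that the tree $\sigma T$ of well-ordered increasing sequences from
$T$ does not weakly embed into $T$. In the opposite direction, Ben-Neria,
Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV} use a weakly compact
cardinal to force a universal wide $\mu^+$-Aronszajn tree for $\mu$ regular
uncountable, and they refer to work of Kivim\"aki for $\mu=\omega$.

We know of two earlier proofs of the theorem under $MA(\omega_1)$. The one in
\cite{DS} introduces two forcing notions and proves that each is ccc. One
embeds a wide Aronszajn tree into an Aronszajn tree, and the other adds an
Aronszajn tree which does not embed into a given one. The second proof is
Todor\v cevi\'c's \cite{To}, \cite[\S4.3]{Walks}. It was written for
$\mathcal A$, and his observation that it extends to $\TT$ is recorded in
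\cite{DS}. It uses a ccc forcing to put a coherent tree above the given tree,
shows that coherent trees are Lipschitz, and then passes to the shift of a
Lipschitz tree to get a strictly larger one. See \cite{MT} for recent work on
these classes.

The plan of going through a coherent tree is thus Todor\v cevi\'c's, and
Theorem \ref{strict} is a form of his shift argument, recast as a
diagonalisation in the manner of Kurepa. The main simplification here is that
the coherent tree is obtained without a forcing of its own, so there are no
density or amalgamation arguments to carry out. Moreover, the shift is already
built into the definition of $S$, so Lipschitz trees are not needed.

Apart from Fodor's Lemma, we use only the following two classical facts. A tree
is \emph{special} if it is a union of countably many antichains. The cardinal
$\pp\le 2^{\aleph_0}$ is the least size of a family of subsets of $\omega$
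whose finite intersections are all infinite, but which has no
\emph{pseudo-intersection}, meaning an infinite set contained modulo a finite
set in each member of the family.

\begin{fact}[Baumgartner, Malitz and Reinhardt \cite{BMR}]\label{special}
Under $MA(\omega_1)$, every tree of size $\aleph_1$ without uncountable
branches is special.
\end{fact}

\begin{fact}[see {\cite[\S7]{Bl}}]\label{p}
$MA(\omega_1)$ implies $\pp>\aleph_1$.
\end{fact}

Fact \ref{special} imports no more about trees than \cite{DS} does. It is
proved with the poset of finite partial specialising functions, which is ccc by
the $\Delta$-System Lemma and the incomparability lemma
\cite[Lemma 16.18]{Je}. That same lemma is quoted in both ccc proofs of
\cite{DS}.

\section{Coherent colourings and their basic properties}

\begin{notation}
Let $T$ be a tree. We write $\hgt(t)$ for the height of $t\in T$ and
$\lev_\alpha(T)$ for the set of nodes of height $\alpha$. For
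$\xi\le\hgt(t)$, the node of height $\xi$ which is $\le_T t$ is $t\rest\xi$.
For $F\subseteq T$ let $F\down=\{t\rest\xi: t\in F,\ \xi\le\hgt(t)\}$. Trees
are not assumed to be rooted or normal.
\end{notation}

\begin{definition}\label{coherent}
Let $T$ be a tree of height $\omega_1$ and $c:T\to\omega$. For $t\in T$ put
\[
c_t=\langle c(t\rest\xi):\xi<\hgt(t)\rangle .
\]
We call $c$ a \emph{coherent colouring} if
\begin{enumerate}
\item[(a)] $c$ is finite-to-one on every chain of $T$, and
\item[(b)] whenever $\hgt(s)=\hgt(t)$, the sequences $c_s$ and $c_t$ differ in
only finitely many places.
\end{enumerate}
We let $S(T,c)=\{c_t:t\in T\}$, ordered by end-extension.
\end{definition}

Condition (b) says that $S(T,c)$ is a \emph{coherent tree} in the usual sense.
Note that $c_t$ omits the colour of $t$ itself. This omission plays the role of
the shift.

The next observation is standard.

\begin{observation}\label{levels}
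If $S\le T$, then some weak embedding of $S$ into $T$ preserves heights.
\end{observation}

\begin{proof}
A weak embedding $f$ satisfies $\hgt(f(s))\ge\hgt(s)$, by induction on
$\hgt(s)$. Replace it by $s\mapsto f(s)\rest\hgt(s)$.
\end{proof}

\begin{claim}\label{above}
If $c$ is a coherent colouring of $T$, then $S=S(T,c)$ is an Aronszajn tree and
$T\le S$.
\end{claim}

\begin{proof}
Since $c_t\rest\xi=c_{t\rest\xi}$, the set $S$ is closed under initial segments
and $t\mapsto c_t$ is a weak embedding which maps $\lev_\alpha(T)$ onto
$\lev_\alpha(S)$. So $S$ has height $\omega_1$, and its levels are countable by
(b). The union of an uncountable chain of $S$ would be a function
$b:\omega_1\to\omega$. It would take some value infinitely often below some
$\alpha<\omega_1$, which contradicts (a) because $b\rest\alpha\in S$.
\end{proof}

\section{The non-existence of an embedding back into $T$}

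In this section we show, in ZFC, that the inequality in Claim \ref{above} is
strict.

\begin{theorem}\label{strict}
If $c$ is a coherent colouring of $T$, then $S(T,c)\not\le T$.
\end{theorem}

\begin{proof}
Let $S=S(T,c)$ and suppose that $f:S\to T$ is a weak embedding. By Observation
\ref{levels} we may assume that $f$ preserves heights, so that
$f(s)\rest\xi=f(s\rest\xi)$ for all $\xi\le\hgt(s)$.

For every nonzero limit $\alpha<\omega_1$ choose $s_\alpha\in\lev_\alpha(S)$.
The sequence $c_{f(s_\alpha)}$ is also in $\lev_\alpha(S)$, so by (b) it agrees
with $s_\alpha$ from some $\gamma_\alpha<\alpha$ on. In other words,
\begin{equation}\label{recursion}
s_\alpha(\xi)=c(f(s_\alpha\rest\xi))\qquad
\text{whenever }\gamma_\alpha\le\xi<\alpha .
\end{equation}
By Fodor's Lemma, $\gamma_\alpha$ takes a constant value $\gamma$ on an
uncountable set $X$. As $\lev_\gamma(S)$ is countable, we may assume that
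$s_\alpha\rest\gamma$ is also constant on $X$.

Let $\alpha<\beta$ be in $X$. If there were a least $\xi<\alpha$ with
$s_\alpha(\xi)\ne s_\beta(\xi)$, we would have $\xi\ge\gamma$ and
$s_\alpha\rest\xi=s_\beta\rest\xi$, and then \eqref{recursion} would give
$s_\alpha(\xi)=s_\beta(\xi)$. Hence $\{s_\alpha:\alpha\in X\}$ is an
uncountable chain in $S$, contrary to Claim \ref{above}.
\end{proof}

\section{Colouring special trees coherently}

It remains to find the colouring.

\begin{theorem}\label{exists}
Every special tree $T$ of height $\omega_1$ and size less than $\pp$ has a
coherent colouring.
\end{theorem}

Fix such a tree $T$. We first produce the countable set on which the
pseudo-intersection will be taken. The use of rational intervals is borrowed
from the familiar proof that $2^{\mathbb R}$ is separable
(Hewitt--Marczewski--Pondiczery).

\begin{lemma}\label{family}
There is a countable family $\DD$ of subsets of $T$, each having finite
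intersection with every chain, such that for all finite $F\subseteq T$ and
finite $E\subseteq F\down$ there is $H\in\DD$ with $H\cap F\down=E$.
\end{lemma}

\begin{proof}
Write $T=\bigcup_{n<\omega}A_n$, where each $A_n$ is an antichain. Since
$|T|\le 2^{\aleph_0}$, we may assume that the nodes of $T$ are real numbers.
Let $\DD$ consist of the finite unions of sets $A_n\cap I$, where $n<\omega$
and $I$ is an open interval with rational endpoints. Each set $A_n\cap I$ meets
a chain in at most one point.

Given $F$, $E$ and $x\in E$, take $n$ with $x\in A_n$. The set $A_n\cap F\down$
is finite, as $F\down$ is a finite union of chains. So there is a rational
interval $I$ with $A_n\cap I\cap F\down=\{x\}$. Let $H$ be the union of the
sets $A_n\cap I$ chosen in this way for $x\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
For $s,t\in T$ of the same height, possibly equal, let
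\[
\DD_{s,t}=\bigl\{H\in\DD:\ s\in H\text{ and }
(\forall\xi<\hgt(s))\,(s\rest\xi\in H\iff t\rest\xi\in H)\bigr\}.
\]
Any finitely many of these sets have a common member. Indeed, let $F$ be the
finite set of nodes which occur in their indices, and let
\[
E=\{x\in F\down:\ \hgt(x)=\hgt(t)\text{ for some }t\in F\}.
\]
Then $E$ is finite, so Lemma \ref{family} gives $H\in\DD$ with
$H\cap F\down=E$. This $H$ is as required, because $F\subseteq H$ and whether a
node of $F\down$ belongs to $H$ depends only on its height.

Thus the sets $\DD_{s,t}\times\omega$ are fewer than $\pp$ subsets of the
countable set $\DD\times\omega$, and their finite intersections are infinite.
Enumerate a pseudo-intersection of them without repetitions, and keep the first
coordinates. We get a sequence $\langle H_k:k<\omega\rangle$ in $\DD$ such
that, for all $s,t$ of the same height,
\begin{equation}\label{almost}
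H_k\in\DD_{s,t}\quad\text{for all but finitely many }k.
\end{equation}
Taking $s=t$ shows that every node lies in some $H_k$, so we can define
\[
c(t)=\min\{k:t\in H_k\}.
\]

We check Definition \ref{coherent}. Condition (a) holds since the nodes of
colour $k$ lie in $H_k$, which meets every chain in a finite set. For (b), let
$\hgt(s)=\hgt(t)=\alpha$, and by \eqref{almost} fix $m$ such that
$H_k\in\DD_{s,t}$ for all $k\ge m$. For all but finitely many $\xi<\alpha$,
neither $s\rest\xi$ nor $t\rest\xi$ belongs to $\bigcup_{k<m}H_k$. For such
$\xi$ the nodes $s\rest\xi$ and $t\rest\xi$ belong to exactly the same sets
$H_k$, and so have the same colour.
\end{proof}

\section{Conclusion}

The theorem of D\v zamonja and Shelah now follows, together with its two
companions from \cite{DS}.

\begin{theorem}\label{main}
Assume $MA(\omega_1)$. For every $T\in\TT$ there is a coherent Aronszajn tree
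$S$ with $T<S$. Consequently, $(\TT,\le)$ has no universal element, no member
of $\TT$ weakly embeds all Aronszajn trees, and the coherent Aronszajn trees
are cofinal in $(\TT,\le)$.
\end{theorem}

\begin{proof}
By Facts \ref{special} and \ref{p}, $T$ is special and $|T|<\pp$. Theorem
\ref{exists} gives a coherent colouring $c$ of $T$. By Claim \ref{above} and
Theorem \ref{strict}, $S=S(T,c)$ is as required.
\end{proof}

The same proof bounds many trees at once, and does so without Martin's Axiom if
they are already special.

\begin{corollary}
For every family of fewer than $\pp$ special trees, each of height $\omega_1$,
whose cardinalities have sum less than $\pp$, there is a coherent Aronszajn
tree strictly above all of them. In particular, if $\pp>\aleph_1$ then no
special tree is universal in $(\TT,\le)$ or in $(\mathcal A,\le)$.
\end{corollary}

\begin{proof}
We may assume that the family is nonempty. Its disjoint sum is a special tree
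of height $\omega_1$ and size less than $\pp$. Apply Theorem \ref{exists},
Claim \ref{above} and Theorem \ref{strict} to this sum.
\end{proof}

\begin{remark}
Todor\v cevi\'c \cite{To} showed that a coherent Aronszajn tree with no Souslin
subtree is Lipschitz. By Fact \ref{special} this applies to the tree $S$ of
Theorem \ref{main}. So we also recover the corollary in \cite{DS} that under
$MA(\omega_1)$ the Lipschitz trees are cofinal in $(\TT,\le)$.
\end{remark}

\end{document}
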